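\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title{\bf Regression as if the nuisance were known:\\ a universal reduction and an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
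\maketitle

\begin{abstract}
\noindent We determine when one component of a regression function can be estimated as accurately as if the other were known, assuming only an angle condition on the dependence between covariates. First, every estimator for the nuisance-free model can be converted into an estimator for the model with a nuisance. At each truth and each design, the converted estimator inherits the rate of the original, up to an additive term determined by the fat-shattering dimension $\fat_t$ of the nuisance class. The target needs no smoothness or entropy condition, and the dependence is never estimated. Second, the resulting condition is necessary, class by class. In the semi-functional linear model, a bounded star-shaped nuisance class permits the oracle rate $n^{-2r/(2r+1)}$ if and only if $\fat_t=\cO(t^{-2-1/r})$, and the same holds in additive models. In the partially linear model, a bounded convex class permits root-$n$ estimation if and only if $\fat_t=\cO(t^{-2})$.
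\end{abstract}

\section{Introduction}

Many regression functions are the sum of a component of interest and a nuisance. An example from functional data analysis is the semi-functional linear model
\[
Y=\int_{\mathcal T}X(t)\beta^0(t)\,dt+g^0(Z)+\epsilon .
\]
Suppose that $\beta^0$ lies in a reproducing kernel Hilbert space (RKHS). When $g^0$ is known, the minimax prediction risk has order $n^{-2r/(2r+1)}$, where $r$ measures the eigenvalue decay of an operator formed from the kernel and the covariance of $X$ \cite{CY}. Guo, Fan and Zhu \cite{GFZ} obtained this oracle rate for an unknown, rougher $g^0$ in a second RKHS. Their analysis assumes $\E[X|Z]=0$, which makes the components orthogonal. Centering does not remove this restriction, because $\E[X|Z]$ is unknown and may be far less regular than $g^0$. The underlying question is which nuisances can be removed at no cost when the covariates are dependent.

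Three lines of work address this question. The first concerns smooth additive models and goes back to Stone \cite{Stone}. Two-step methods reproduce the oracle behavior of standard smoothers \cite{HKM,GMW}, and penalized least squares handles unequal smoothness under regularity conditions on the design \cite{GM}. Wahl \cite{Wahl} controls the dependence by a minimal angle alone. For univariate Sobolev components of orders $r$ and $s$, he shows that $s>r/(2r+1)$ suffices for the first to be estimated at its oracle rate.

The second line concerns heterogeneous treatment effects. Orthogonal learning \cite{NW,FS} allows general targets but requires an accurate estimate of the dependence. Kennedy et al.\ \cite{KBRW} find pointwise minimax rates in H\"older models, and Kim \cite{Kim} avoids estimating the dependence when the nuisance lies in an RKHS.

The third line allows general nuisance classes but has a scalar target. Hirshberg and Wager \cite{HW} obtain root-$n$ estimators under Donsker conditions. Sharp rates for the partially linear model with black-box nuisance learners were recently found in \cite{GYCF,Gu,HS}. Those rates are worst cases over all classes with a given complexity budget, so they do not decide what is possible for a given class. Fat-shattering lower bounds appear in \cite{MWB} for the different problem of off-policy estimation.

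We study the general model
\begin{equation}\label{model}
Y=f^0(W)+g^0(Z)+\epsilon,\qquad W=(X,Z),
\end{equation}
where $\epsilon\sim\cN(0,1)$ is independent of $W$, the law of $W$ is unknown, and $n$ independent copies of $(W,Y)$ are observed. There are two contributions.
\begin{itemize}
\item \emph{A universal reduction.} Take any bounded estimator designed for the model without $g^0$. We construct an estimator for \eqref{model} that matches its rate at every $f^0$ and every design satisfying the angle condition, up to an explicit term depending only on the nuisance. Any adaptivity of the original estimator is therefore inherited. The extra term cannot be improved in general.
\item \emph{An exact criterion.} In semi-functional linear, additive and partially linear models, the oracle rate is attainable if and only if the fat-shattering dimension of the nuisance class at scale $t$ is at most of the order of the sample size that the oracle needs to reach accuracy $t$. This holds for every bounded convex class and, in the first two models, for every bounded star-shaped class.
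\end{itemize}
To our knowledge, neither a reduction for arbitrary estimators nor a necessary and sufficient condition for arbitrary classes was previously available.

Section \ref{sec:prelim} develops the tools and the estimator. Section \ref{sec:main} states the theorems, Section \ref{sec:ex} applies them, and Section \ref{sec:con} concludes. The theorems are proved in the Appendix.

\section{Preliminaries and Methodology}\label{sec:prelim}

For a function $h$ of $W$, write
\[
\|h\|^2=\E h(W)^2,\qquad \Var(h)=\Var h(W),\qquad \|h\|_*^2=\E\Var(h(W)|Z),
\]
so that $\|h\|_*^2\le\Var(h)\le\|h\|^2$. For random $h$, these quantities integrate over an independent copy of $W$. The vector of values of $h$ on a block of observations is $\bm h$, and $|\cdot|$ denotes Euclidean norm or cardinality. For measurability, each nuisance class is assumed to have a countable subset that is dense in the topology of pointwise convergence. Constants $c,C$ may change from line to line. In this section they depend only on the numbers $B$ and $\kappa$ appearing in the statements.

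\subsection{Shattering scales}

A class $\cG$ \emph{$t$-shatters} $z_1,\dots,z_k$ if there is $v\in\R^k$ such that, for each $\sigma\in\{\pm1\}^k$, some $g\in\cG$ has $\sigma_i(g(z_i)-v_i)\ge t$ for all $i$. The supremum of such $k$ is $\fat_t(\cG)$. Define
\[
w_k(\cG)=\sup\{t>0:\fat_t(\cG)\ge k\},\quad
V_n(\cG)=\sum_{k\le n}\min\{1,w_k^2\},\quad
V_n'(\cG)=\max_{k\le n}kw_k^2,
\]
with $\sup\emptyset=0$. The sequence $w_k$ is nonincreasing. For uniformly bounded classes, $w_k=\cO(k^{-1/p})$ is equivalent to $\fat_t=\cO(t^{-p})$.

Averaging the definition over independent uniform signs gives
\begin{equation}\label{rad}
w_k(\cG)\le\Rad_k(\cG):=\sup_{z_1,\dots,z_k}\E\sup_{g\in\cG}\frac1k\sum_{i\le k}\sigma_ig(z_i).
\end{equation}
If a convex class $t$-shatters $k$ points, its restriction to them contains the cube $v+[-t,t]^k$. Indeed, the support function of the convex hull of the $2^k$ witnesses dominates that of the cube. We also use Sauer's lemma: a family of subsets of an $N$-set with VC dimension at most $d$, where $1\le d\le N$, has at most $(eN/d)^d$ members.

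\subsection{Complexity of the nuisance class}

Let $\cG$ be symmetric and convex. Given $z_1,\dots,z_q$, let $T\subset\R^q$ be the closure of $\{\bm g:g\in\cG\}$. The first lemma bounds how much independent variation $T$ can absorb. Its counting step is in the spirit of Elton \cite{Elton}.

\begin{lemma}\label{lem:absorb}
Let $\xi\in[-b,b]^q$ have independent coordinates. For an absolute constant $C_1$ and every integer $u\ge0$,
\[
\sum_{i\le q}\Var\xi_i\le C_1\Big\{\E\dist^2(\xi,2T)+(u+1)b^2+\sum_{u<k\le q}w_k^2\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy, let $a_i=|\xi_i-\xi_i'|$, and let $\sigma$ consist of independent uniform signs. Then $\E a_i^2=2\Var\xi_i$, and $a\sigma=(a_i\sigma_i)_i$ has the law of $\xi-\xi'$. Since $2T-2T=4T$,
\begin{equation}\label{sym}
\E\dist^2(a\sigma,4T)\le4\E\dist^2(\xi,2T).
\end{equation}
Condition on $a$ and relabel so that $a_1\ge\dots\ge a_q$. Let $\mathcal D$ be the set of powers of two $d$ with $d\ge2(u+1)$ and $32d\le q$. The blocks $I_d=\{16d+1,\dots,32d\}$ are disjoint.

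Fix $d\in\mathcal D$ with $a_{32d}>8w_d$. Call a sign pattern on $I_d$ \emph{matched} if some $g\in\cG$ satisfies $4\sigma_ig(z_i)\ge a_{32d}/2$ outside an exceptional set of $d$ indices. For a fixed exceptional set, the patterns so obtained on the other indices have VC dimension less than $d$, since otherwise $w_d\ge a_{32d}/8$. The number of matched patterns is therefore at most
\[
\binom{16d}{d}2^d(16e)^d\le\{2(16e)^2\}^d\le2^{12d}.
\]
So $\sigma$ is unmatched with probability at least $1/2$. In that case $\sum_{i\in I_d}(a_i\sigma_i-4g(z_i))^2\ge da_{32d}^2/4$ for every $g$. Summing over these blocks, and using $a_{32d}\le8w_d$ on the others, gives
\[
\sum_{d\in\mathcal D}da_{32d}^2\le8\E_\sigma\dist^2(a\sigma,4T)+64\sum_{d\in\mathcal D}dw_d^2 .
\]
Now $dw_d^2\le2\sum_{d/2<k\le d}w_k^2$. Also, each index $i>128(u+1)$ lies in $(32d,64d]$ for some $d\in\mathcal D$, so
$\sum_ia_i^2\le512(u+1)b^2+32\sum_{d\in\mathcal D}da_{32d}^2$.
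Take expectations and apply \eqref{sym}.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\|h\|_\infty\le2B$, and form $\bm h$ and $T$ from $q$ independent copies of $W$. For $x\ge0$, with probability at least $1-5e^{-x}$,
\[
q\|h\|_*^2\le C\{\dist^2(\bm h,2T)+V_q(\cG)+1+x\}.
\]
If $\|h\|_*^2\ge\kappa\|h\|_\infty^2$, the same holds with $V_q'$ in place of $V_q$.
\end{lemma}

\begin{proof}
Put $S=\sum_i\Var(h(W_i)|Z_i)$ and $D=\dist(\bm h,2T)$. Since $e^{-y}\le1-y/2$ on $[0,1]$, Markov's inequality for $e^{-S/(4B^2)}$ gives $S\ge q\|h\|_*^2/2-4B^2x$ with probability at least $1-e^{-x}$.

Condition on $\bm Z=(Z_1,\dots,Z_q)$. Then $D$ is a convex $1$-Lipschitz function of independent variables in $[-2B,2B]$. Talagrand's inequality \cite[Corollary 4.10]{Ledoux} says that it deviates from its median by at least $y$ with probability at most $4\exp\{-y^2/(64B^2)\}$. Hence $\E[D^2|\bm Z]\le C(D^2+1+x)$ with probability at least $1-4e^{-x}$.

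Apply Lemma \ref{lem:absorb} conditionally, with $\xi=\bm h$ and $b=\|h\|_\infty$. Taking $u=|\{k\le q:w_k>1\}|$ proves the first claim. For the second, take $u=\lfloor\kappa q/(4C_1)\rfloor$. Then $C_1ub^2\le q\|h\|_*^2/4$, which can be moved to the left side, and $\sum_{u<k\le q}w_k^2\le qV_q'/(u+1)\le CV_q'$.
\end{proof}

\subsection{Selection and simulation}

Let $\cG_1\subset\cG_2\subset\cdots$ be a finite chain of symmetric convex classes; a single class is allowed. Let $T_l$ be the corresponding sets on a block of $q$ observations, and let $f_1,f_2,\dots$ be a finite list of candidates. We compare the candidates by tests between convex sets \cite{Birge,GJN}, combined through a min--max criterion as in \cite{BBS}.

For $\alpha=(j,l)$ put $\pen(\alpha)=\log(jl)+V_q(\cG_l)$. Given also $\alpha'=(j',l')$, let $\bm p$ be the Euclidean projection of $\bm f_j-\bm f_{j'}$ onto $2T_{l\vee l'}$, and set
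\[
\bm r_{\alpha\alpha'}=\bm f_j-\bm f_{j'}-\bm p,\qquad
\Psi(\alpha,\alpha')=\Big\langle\bm r_{\alpha\alpha'},\frac{\bm f_j+\bm f_{j'}}2-\bm Y\Big\rangle+9\pen(\alpha)-9\pen(\alpha').
\]
The function $\Psi$ is antisymmetric. Select
\begin{equation}\label{select}
\hat\alpha=(\hat\jmath,\hat l)\in\mathop{\arg\min}_\alpha\,\max_{\alpha'}\Psi(\alpha,\alpha').
\end{equation}
The cost of the nuisance will be
\[
\Gamma_q=\min_l\Big\{q\inf_{g\in\cG_l}\|g-g^0\|^2+V_q(\cG_l)+\log(el)\Big\},
\]
which is at least $1$ and nondecreasing in $q$.

\begin{lemma}\label{lem:select}
If the candidates are deterministic, and they and $f^0$ are bounded by $B$, then
\[
q\,\E\|f_{\hat\jmath}-f^0\|_*^2\le C\Big[\min_j\{q\|f_j-f^0\|^2+\log j\}+\Gamma_q\Big].
\]
If $\|f_j-f^0\|_*^2\ge\kappa\|f_j-f^0\|_\infty^2$ for all $j$, then $V_q'$, when finite, may replace $V_q$ in the penalty and in $\Gamma_q$.
\end{lemma}

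\begin{proof}
Fix $\alpha=(j,l)$ and $g\in\cG_l$, and put $\bm e=\bm f^0-\bm f_j+\bm g^0-\bm g$. For any $\alpha'$, write $\bm r=\bm r_{\alpha\alpha'}$. Since $-2\bm g\in2T_{l\vee l'}$, the projection satisfies $\langle\bm r,\bm p/2+\bm g\rangle\ge0$. Moreover,
\[
(\bm f_j+\bm f_{j'})/2-\bm Y=-\bm r/2-(\bm p/2+\bm g)-\bm e-\bm\epsilon .
\]
Let $\zeta_{\alpha'}=\langle\bm r,\bm\epsilon\rangle/|\bm r|$, with $0/0=0$. The inner product in $\Psi(\alpha,\alpha')$ is then at most
\[
-|\bm r|^2/2+|\bm r|(|\bm e|+|\zeta_{\alpha'}|)\le-|\bm r|^2/4+2|\bm e|^2+2\zeta_{\alpha'}^2 .
\]
Given the design, each $\zeta_{\alpha'}$ is standard normal or zero. As $\sum_{j',l'}(j'l')^{-2}<3$, the variable $\Omega=\max_{\alpha'}(\zeta_{\alpha'}^2-4\pen(\alpha'))_+$ satisfies $\PP(\Omega>x)\le6e^{-x/2}$. With $\Theta=2|\bm e|^2+2\Omega+9\pen(\alpha)$, we obtain
\[
\Psi(\alpha,\alpha')\le\Theta-|\bm r_{\alpha\alpha'}|^2/4-\pen(\alpha')\qquad\text{for all }\alpha'.
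\]
By antisymmetry and \eqref{select}, $-\Psi(\alpha,\hat\alpha)\le\max_{\alpha'}\Psi(\hat\alpha,\alpha')\le\max_{\alpha'}\Psi(\alpha,\alpha')\le\Theta$. Therefore
\begin{equation}\label{twotheta}
|\bm r_{\alpha\hat\alpha}|^2/4+\pen(\hat\alpha)\le2\Theta .
\end{equation}
Apply Lemma \ref{lem:iso} to $f_{j'}-f^0$ and $\cG_{l\vee l'}$ at level $x+2\log(j'l')$, and take a union bound. This gives a variable $\Omega'\ge0$ with $\E\Omega'\le C$ such that, for all $\alpha'$,
\[
q\|f_{j'}-f^0\|_*^2\le C\{\dist^2(\bm f_{j'}-\bm f^0,2T_{l\vee l'})+\pen(\alpha)+\pen(\alpha')+\Omega'\}.
\]
The distance is at most $|\bm r_{\alpha\alpha'}|+|\bm f_j-\bm f^0|$. Set $\alpha'=\hat\alpha$, use \eqref{twotheta}, take expectations, and optimize over $j,l,g$. The last claim follows in the same way from the second part of Lemma \ref{lem:iso}.
\end{proof}

Next we produce the candidates. An \emph{oracle procedure} is a sequence of measurable maps $\cA_m$, each taking $m$ covariates $\bm W$ and $m$ responses to a function of $W$. Its risk when the nuisance is known is
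\[
R_m=\E\|\cA_m(\bm W,\bm f^0+\bm\epsilon)-f^0\|^2 .
\]
This is the risk at the actual $f^0$ and design; no supremum is taken. Running a learner on artificial labels to obtain a list is an idea used in \cite{HKLM}. Here the labels are simulated around a current estimate, so the useful part of the list shortens as that estimate improves.

\begin{lemma}\label{lem:sim}
Suppose that $f^0$ and all outputs of $\cA_m$ are bounded by $B$. Let $\bm y\in\R^m$ be a function of $\bm W$, and let $f_j=\cA_m(\bm W,\bm y+\bm\epsilon^{(j)})$, where the $\bm\epsilon^{(j)}$ are fresh independent standard Gaussian vectors. Then
\[
\E\min_{j\le\lceil e^q\rceil}\{q\|f_j-f^0\|^2+\log j\}\le C\{qR_m+\E|\bm y-\bm f^0|^2+1\}.
\]
\end{lemma}

\begin{proof}
Condition on $\bm W$, let $\rho$ be the conditional risk of the oracle, and put
\[
A=\{\bm u\in\R^m:\|\cA_m(\bm W,\bm u)-f^0\|^2\le2\rho\}.
\]
By Markov's inequality, $A$ has probability at least $1/2$ under $\cN(\bm f^0,I)$. Let $\pi$ be its probability under $\cN(\bm y,I)$. The Cauchy--Schwarz inequality for the likelihood ratio gives $1/4\le\pi\exp(|\bm y-\bm f^0|^2)$.

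The first index $j^*$ with $\bm y+\bm\epsilon^{(j^*)}\in A$ is geometric with mean $1/\pi$. Hence $\E[\log j^*|\bm W]\le|\bm y-\bm f^0|^2+\log4$. If $j^*\le\lceil e^q\rceil$, the minimum is at most $2q\rho+\log j^*$. Otherwise the choice $j=1$ bounds it by $4B^2q\le4B^2\log j^*$. Taking expectations proves the lemma.
\end{proof}

\subsection{Estimation algorithm}

Algorithm \ref{alg} alternates the two steps on disjoint blocks of doubling size. Selection receives $\nu$ times as many observations as simulation. For a large constant $\nu$, this imbalance makes the error contract.

\begin{algorithm}[htb]
\caption{Converting an oracle procedure.}\label{alg}
\begin{algorithmic}[1]
\REQUIRE The data, a procedure $(\cA_m)$, classes $(\cG_l)$, and an integer $\nu\ge1$.
\STATE Set $\hat f_{-1}=0$.
\FOR{$i=0,1,\dots$ as long as $(\nu+1)(2^{i+1}-1)\le n$}
\STATE Take $m_i=2^i$ unused covariates $\bm W$, and let $\bm y$ be the values of $\hat f_{i-1}$ on them.
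\STATE With $q_i=\nu m_i$, simulate $f_j=\cA_{m_i}(\bm W,\bm y+\bm\epsilon^{(j)})$ for $j\le\lceil e^{q_i}\rceil$.
\STATE Apply \eqref{select} on $q_i$ further unused observations, and set $\hat f_i=f_{\hat\jmath}$.
\ENDFOR
\RETURN the last iterate $\hat f$.
\end{algorithmic}
\end{algorithm}

\section{Main results}\label{sec:main}

Besides model \eqref{model}, the reduction uses two assumptions.

\begin{assumption}\label{as:bound} (Boundedness assumption)
The procedure takes values in a class $\cF$. The members of $\cF$ and the function $f^0$ are bounded by $B$.
\end{assumption}

The size of $\cF$ is unrestricted. It may consist of all measurable functions of $X$ bounded by $B$.

\begin{assumption}\label{as:angle} (Angle assumption)
For some $\kappa\in(0,1]$ and all $f\in\cF$, we have $\|f-f^0\|_*^2\ge\kappa\|f-f^0\|^2$.
\end{assumption}

This is the minimal angle condition used in \cite{Wahl}. It is a quantitative form of identifiability, since $\|f-f^0\|_*=0$ means that $f-f^0$ is a function of $Z$. It imposes no regularity on the conditional law of $X$ as a function of $Z$. For linear functionals of $X$, the hypothesis $\E[X|Z]=0$ of \cite{GFZ} is the case $\kappa=1$.

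\begin{theorem}\label{thm:red}
There are constants $\nu$ and $C$, depending only on $B$ and $\kappa$, with the following property. For every oracle procedure, every $f^0$ and $g^0$, and every law of $W$ satisfying Assumptions \ref{as:bound} and \ref{as:angle}, Algorithm \ref{alg} satisfies
\begin{equation}\label{main}
\E\|\hat f-f^0\|^2\le C\left[\max_{m\le n}\frac mnR_m+\min_l\left\{\inf_{g\in\cG_l}\|g-g^0\|^2+\frac{V_n(\cG_l)+\log(el)}n\right\}\right].
\end{equation}
Two variants also hold.
\begin{enumerate}
\item[(a)] Suppose that $\E f^0(W)=0$, and center $\bm y$ at its mean in step 3. Then $\Var(\cdot)$ may replace $\|\cdot\|^2$ in Assumption \ref{as:angle} and on the left of \eqref{main}.
\item[(b)] If Assumption \ref{as:angle} holds with $\|\cdot\|_\infty$ on its right side, then $V'$, when finite, may replace $V$ in the algorithm and in \eqref{main}.
\end{enumerate}
\end{theorem}

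\begin{remark}
If $R_m\le\rho_m$ and $m\rho_m$ is nondecreasing, as for the usual rates, the first term of \eqref{main} is at most $\rho_n$. For a single class containing $g^0$, the risk is then
\[
\cO\Big(\rho_n+\frac1n+\frac1n\sum_{k\le n}w_k^2\Big).
\]
In particular, a class with $\sum_kw_k^2<\infty$ adds only $\cO(1/n)$, whatever the target and the procedure.
\end{remark}

For the converse, fix $\kappa\in(0,1)$ and consider three models.

\medskip\noindent\textbf{Model A (semi-functional linear).}
Let $K$ be a continuous reproducing kernel of infinite rank on a compact interval $\mathcal T$, with integral operator $L_K$ on $\mathcal L_2=\mathcal L_2(\mathcal T)$. The target is $f^0=\langle X,\beta^0\rangle_{\mathcal L_2}$ with $\|\beta^0\|_K\le1$. Put $\tilde X=L_K^{1/2}X$ and $\mathscr L=\E[\tilde X\otimes\tilde X]$, and fix $r>1/2$. A design is allowed if $\|\tilde X\|_{\mathcal L_2}\le1$, the eigenvalues of $\mathscr L$ satisfy $s_k\le k^{-2r}$, and $\|h\|_*^2\ge\kappa\|h\|^2$ for all continuous linear functionals $h$ of $X$.

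\medskip\noindent\textbf{Model B (additive).}
The target lies in a given symmetric convex class $\cF_0$ of functions of $X$, bounded by $1$, with $w_k(\cF_0)\asymp k^{-r}$ for some $r>0$. A design is allowed if $\|h\|_*^2\ge\kappa\Var(h)$ for all bounded functions $h$ of $X$.

\medskip\noindent\textbf{Model C (partially linear).}
The target is $f^0=\theta^0X$, with $\theta^0,X\in[-1,1]$. A design is allowed if $\E\Var(X|Z)\ge\kappa$.

\medskip
The loss is $\|\hat f-f^0\|^2$ in Models A and C. In Model B constants are not identified, and the loss is $\Var(\hat f-f^0)$. Let $\cM_n(\cG)$ be the minimax risk over all targets, all allowed designs and all $g^0\in\cG$, where estimates are arbitrary functions of $X$. Put $\gamma=r/(2r+1)$ in Models A and B, and $\gamma=1/2$ in Model C. A class is \emph{star-shaped} if it contains the segments joining one of its members to all the others.

\begin{theorem}\label{thm:iff}
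In each model, $\cM_n(\{0\})\asymp n^{-2\gamma}$. Let $\cG$ be nonempty and uniformly bounded.
\begin{enumerate}
\item[(i)] In Models A and B, if $\cG$ is star-shaped, then
\[
\cM_n(\cG)\asymp n^{-2r/(2r+1)}\iff\fat_t(\cG)=\cO(t^{-2-1/r}).
\]
\item[(ii)] In Model C, if $\cG$ is convex, then
\[
\cM_n(\cG)\asymp n^{-1}\iff\fat_t(\cG)=\cO(t^{-2}).
\]
\end{enumerate}
\end{theorem}

The additive term in Theorem \ref{thm:red} is also sharp beyond this threshold.

\begin{theorem}\label{thm:sharp}
Let $\kappa\le1/2$ and $0<\mu<1/2$. There is a bounded symmetric convex class $\cG$ with $w_k(\cG)\asymp k^{-\mu}$ such that, in each model,
\[
\cM_n(\cG)\asymp n^{-2\gamma}+V_n(\cG)/n\asymp n^{-2\gamma}+n^{-2\mu}.
\]
\end{theorem}

\begin{remark}
The oracle needs about $t^{-1/\gamma}$ observations to reach accuracy $t$. Learning the nuisance to that accuracy typically takes $\fat_t(\cG)/t^2$ observations, but Theorem \ref{thm:iff} requires only $\fat_t(\cG)=\cO(t^{-1/\gamma})$. In Model B this reads $\fat_t(\cG)=\cO(\fat_t(\cF_0)/t^2)$ as $t\to0$. The criterion is the same for every $\kappa<1$, so it is necessary even under arbitrarily weak dependence.
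\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The case of a kernel nuisance}
Let $G$ be a bounded reproducing kernel, and let $\cG_l$ be the ball of radius $2^l$ in its RKHS, for $l\le n$. By \eqref{rad}, $w_k(\cG_l)^2\le4^l\sup_zG(z,z)/k$. In Model A, take least squares over the unit ball as the oracle procedure. Theorem \ref{thm:red} and Lemma \ref{lem:oracle} below give, for $n\ge2$,
\[
\E\|\hat f-f^0\|^2\le C\Big\{n^{-2r/(2r+1)}+(1+\|g^0\|_G^2)\frac{\log n}{n}\Big\}.
\]
This is the rate of \cite{GFZ} for the functional component, without $\E[X|Z]=0$, an eigenvalue condition on $G$, or an ordering of the two smoothness levels. The estimator uses neither $r$ nor $\|g^0\|_G$.

\subsection{The case of a shape-constrained nuisance}
The convex $1$-Lipschitz functions from $[0,1]^d$ to $[-1,1]$ have $\fat_t\asymp t^{-d/2}$ as $t\to0$. The upper bound follows from their sup-norm entropy $\cO(t^{-d/2})$ \cite{Bron}. The lower bound follows by adding disjoint smooth bumps of height $t$ and width $C\sqrt t$ to a fixed strictly convex quadratic. By Theorem \ref{thm:iff}, root-$n$ estimation in Model C is possible exactly when $d\le4$. The oracle rate in Model A is attainable exactly when $d\le4+2/r$.

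For $d\ge2$, the coordinatewise nondecreasing functions with values in $[-1,1]$ $1$-shatter every finite antichain. By \eqref{convexlb} below, no estimator is then uniformly consistent.

\subsection{The case of heterogeneous treatment effects}
Let $X\in\{0,1\}$ and $f^0(W)=X\vartheta^0(Z)$, with $|\vartheta^0|\le B$. Suppose that the propensity score $\pi(Z)=\E[X|Z]$ lies in $[\kappa,1-\kappa]$. For every bounded $h=X\vartheta(Z)$,
\[
\|h\|_*^2=\E[\pi(1-\pi)\vartheta^2]\ge\kappa\|h\|^2\ge\kappa^2\E\vartheta(Z)^2 .
\]
The oracle observes $\vartheta^0(Z)+\epsilon$ on the treated units and may apply any regression method, clipped to $[-B,B]$. Theorem \ref{thm:red} transfers the rate of that method to the observed data, at the stated cost for the baseline $g^0$. The propensity score need only be measurable.

\section{Conclusion}\label{sec:con}

Under an angle condition, the ability to estimate a component as if the nuisance were known is governed by one combinatorial parameter of the nuisance class. Sufficiency comes from a reduction that applies to every procedure, and necessity holds for each class separately.

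The results have three limitations. Algorithm \ref{alg} uses exponentially many candidates and takes $B$, $\kappa$ and the noise level as known. Necessity refers to the worst allowed design, so further knowledge of the design can admit larger classes. Finally, beyond the threshold we determine the rate for the hardest class with given shattering scales, but not for every such class.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:red}}

If $n\le\nu$, then $\hat f=0$ and the bound holds for large $C$. Otherwise put $e_i=\E\|\hat f_i-f^0\|^2$. At stage $i$, apply Lemma \ref{lem:select} conditionally on the candidates, and Lemma \ref{lem:sim} conditionally on the earlier stages. With Assumption \ref{as:angle}, they give
\begin{equation}\label{rec}
q_ie_i\le C_0\{q_iR_{m_i}+m_ie_{i-1}+\Gamma_n\},
\end{equation}
where $C_0$ depends only on $B$ and $\kappa$. Choose $\nu=\lceil4C_0\rceil$ and put $q_{-1}=\nu/2$. Since $m_i=2q_{i-1}/\nu$,
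\[
q_ie_i\le\tfrac12q_{i-1}e_{i-1}+C_0\Big\{\nu\max_{m\le n}mR_m+\Gamma_n\Big\}.
\]
As $e_{-1}\le B^2$ and $\Gamma_n\ge1$, induction yields $q_ie_i\le C\{\max_{m\le n}mR_m+\Gamma_n\}$. At the last stage $n<(\nu+1)2^{i+2}\le8q_i$, which proves \eqref{main}.

For (a), put $e_i=\E\Var(\hat f_i-f^0)$. Splitting $\bm y-\bm f^0$ into its centered and constant parts gives $\E|\bm y-\bm f^0|^2\le m_ie_{i-1}+B^2$, so \eqref{rec} still holds. For (b), use the last claim of Lemma \ref{lem:select}. \qed

\subsection{Proof of sufficiency in Theorem \ref{thm:iff}}

From now on, constants may depend on the model and on $\cG$. Let $H(\cG,t)$ be the logarithm of the $t$-packing number in $L_2(Q)$, maximized over finitely supported probability measures $Q$. The Varshamov--Gilbert bound gives $\fat_t(\cG)\le CH(\cG,t)$. Conversely, Rudelson and Vershynin \cite[Theorem 1.3]{RV} prove that if $\fat_{\lambda t}(\cG)\le\fat_t(\cG)/2$ for some $\lambda>1$ and all $t>0$, then $H(\cG,t)\le C_\lambda\fat_{ct}(\cG)$.

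\begin{lemma}\label{lem:hull}
Let $\cG$ be uniformly bounded with $\fat_t(\cG)=\cO(t^{-p})$, where $p>0$. Then $H(\cG,t)=\cO(t^{-p})$. If $p>2$ or $\cG$ is convex, the symmetric convex class
\[
\cG^\circ=\operatorname{conv}(\cG\cup-\cG)+[-1,1]
\]
satisfies $w_k(\cG^\circ)=\cO(k^{-1/p})$.
\end{lemma}

\begin{proof}
Let $\fat_t(\cG)\le At^{-p}$ for all $t$. Adjoin a copy of $\mathbb N$ to the domain, and extend each $g$ in all ways with $|g(k)|\le(A/k)^{1/p}$. The dimension of the extended class lies between $\lfloor At^{-p}\rfloor$ and $2\lfloor At^{-p}\rfloor$. The quoted theorem applies with $\lambda=4^{1/p}$ and proves the first claim.

If $p>2$, Dudley's entropy bound truncated at $k^{-1/p}$ gives
\[
\Rad_k(\cG^\circ)\le Ck^{-1/p}+Ck^{-1/2}\int_{k^{-1/p}}^\infty t^{-p/2}dt\le Ck^{-1/p},
\]
and \eqref{rad} applies. If $\cG$ is convex, each member of $\cG^\circ$ has the form $\lambda g-(1-\lambda)g'+b$, with $\lambda\in[0,1]$ and $|b|\le1$. Covering the four ingredients gives $H(\cG^\circ,t)=\cO(t^{-p})$, and hence $\fat_t(\cG^\circ)=\cO(t^{-p})$.
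\end{proof}

The oracle rates are standard; we record the forms needed.

\begin{lemma}\label{lem:oracle}
In Models A and C, least squares over the unit ball has $R_m\le Cm^{-2\gamma}$. In Model B, some procedure bounded by $2$ has $R_m\le Cm^{-2\gamma}$ for all targets in $\cF_0+[-1,1]$ and all designs.
\end{lemma}

\begin{proof}
In Model A write $f^0=\langle\tilde X,\theta^0\rangle$, with $\theta^0$ in the unit ball of $\mathcal L_2$. We use the effective dimension, as in \cite{CD}. Let $b=\hat\theta-\theta^0$, let $\hat{\mathscr L}$ be the empirical version of $\mathscr L$, and put $\zeta=m^{-1}\sum_i\epsilon_i\tilde X_i$ and $A=\mathscr L+\lambda I$ for $\lambda>0$. Optimality gives $\langle b,\hat{\mathscr L}b\rangle\le2\langle b,\zeta\rangle$. Since $\|b\|_{\mathcal L_2}\le2$,
\[
\langle b,\mathscr Lb\rangle\le U\{\langle b,\mathscr Lb\rangle+4\lambda\}^{1/2},\qquad
U=2\|A^{-1/2}(\mathscr L-\hat{\mathscr L})\|_{\rm HS}+2\|A^{-1/2}\zeta\|_{\mathcal L_2}.
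\]
Thus $\langle b,\mathscr Lb\rangle\le4\lambda+U^2$. Each norm in $U$ has second moment at most $\operatorname{tr}(A^{-1}\mathscr L)/m$, and the trace is at most $C\lambda^{-1/(2r)}$. Take $\lambda=m^{-2\gamma}$. In Model C the same argument applies with trace at most $1$.

For Model B we use \cite[Theorem 2]{RST}. It states that, for responses in $[0,1]$ and a regression function in a $[0,1]$-valued class with entropy $H=\cO(t^{-p})$, some estimator has squared $L_2$ risk $\cO(m^{-2/(2+p)})$ uniformly over designs. Apply it to the responses $1\{Y_i>0\}$. Their regression function is $\Phi\circ f^0$, where $\Phi$ is the normal distribution function, and Lemma \ref{lem:hull} gives $p=1/r$. Clip the estimate to $[\Phi(-2),\Phi(2)]$ and apply $\Phi^{-1}$, which is Lipschitz there.
\end{proof}

Now suppose that $\fat_t(\cG)=\cO(t^{-1/\gamma})$, and run Algorithm \ref{alg} with the single class $\cG^\circ$. In Models A and B, Lemma \ref{lem:hull} gives $V_n(\cG^\circ)\le Cn^{1-2\gamma}$. In Model A apply \eqref{main}. In Model B apply variant (a) to the target $f^0-\E f^0$ and the nuisance $g^0+\E f^0\in\cG^\circ$. In Model C we have $V_n'(\cG^\circ)\le C$, and variant (b) applies. In all cases $\cM_n(\cG)\le Cn^{-2\gamma}$. \qed

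\subsection{Proof of the lower bounds in Theorem \ref{thm:iff}}

\emph{Test functions.} Call $(J,t)$ \emph{admissible} if $J\ge1$ and $0<t\le c_0J^{-r}$ in Models A and B, or if $J=1$ and $0<t\le c_0$ in Model C. For a small constant $c_0$, each admissible pair has distinct points $x_{k,s}$, with $k\le J$ and $s=\pm1$, and targets $f_\omega$, with $\omega\in\{\pm1\}^J$, such that
\[
f_\omega(x_{k,s})=s\omega_kt .
\]
In Model C take $x_{1,s}=s$. In Model B take $2J$ points that are $t$-shattered. The restriction of $\cF_0$ contains a translate of $[-t,t]^{2J}$, and hence the cube itself by symmetry and convexity. In Model A let $(\lambda_k,\psi_k)$ be the positive eigenpairs of $L_K$, put $\rho^2=J^{1-2r}/2$, and take
\[
x_{k,s}=s\rho\lambda_k^{-1/2}\psi_k,\qquad\beta_\omega=\frac t\rho\sum_{k\le J}\omega_k\lambda_k^{1/2}\psi_k .
\]
Then $\|\beta_\omega\|_K^2=2t^2J^{2r}\le1$. Let $Q$ be uniform on the $2J$ points. In Model A, every law $P_X\le2Q$ satisfies the boundedness and eigenvalue conditions, since $\mathscr L$ then has rank at most $J$ and norm at most $J^{-2r}$.

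Let $\omega$ be uniform. Given an estimate $\hat f$, let $\hat\omega_k$ be the sign of $\hat f(x_{k,1})-\hat f(x_{k,-1})$, with ties broken arbitrarily, and let $\delta$ be the fraction of wrong signs. Writing $I$ for mutual information, we have
\begin{equation}\label{fano}
\Var_Q(\hat f-f_\omega)\ge t^2\delta,\qquad\text{and}\qquad I(\omega;\text{data})\le J/8\ \Longrightarrow\ \E\delta\ge1/4 .
\end{equation}
The first claim follows by conditioning on $k$. The second follows from Cauchy--Schwarz and the Fano--Pinsker bound
\[
I(\omega;\text{data})\ge\sum_kI(\omega_k;\hat\omega_k)\ge2\sum_k\{1/2-\PP(\hat\omega_k\ne\omega_k)\}^2 .
\]

Take first $X\sim Q$ independent of $Z$, and a fixed $g^0$. The information is at most $nt^2/2$. Choosing $J=\lceil n^{1-2\gamma}\rceil$ and $t=cn^{-\gamma}$ in \eqref{fano} gives
\begin{equation}\label{oraclelb}
\cM_n(\cG)\ge cn^{-2\gamma}\qquad\text{for every nonempty }\cG .
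\end{equation}

\emph{Hidden confounding.} Say that $\cG$ \emph{$(\tau,\eta)$-fits} $z_1,\dots,z_N$ if there is $v\in\R^N$ such that, for each $\sigma\in\{\pm1\}^N$, some $g\in\cG$ has $|g(z_j)-v_j-\tau\sigma_j|\le\eta\tau$ for all $j$. Fix an integer $M\ge4$ with $(M-2)/(M+2)\ge\kappa$. The next lemma randomizes the design and the nuisance jointly over many sites, an idea going back to \cite{RR}.

\begin{lemma}\label{lem:lower}
Let $(J,t)$ be admissible, $\tau=Mt$ and $N\ge6JM\log(16J)$. Then $\cM_n(\cG)\ge t^2/16$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\cG$ is convex and $\tau$-shatters $N$ points, and $4\tau^2n^2/N\le J/8$;
\item[(b)] $\cG$ $(\tau,\eta)$-fits $N$ points, and $n\tau^2(4n/N+\eta^2+32\tau^2)\le J/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The prior.} To each site $z_j$ attach variables $b_j\sim\text{Bernoulli}(1/M)$, $\xi_j\sim Q$ and $U_j$, all independent and independent of $\omega$. In case (a), $U_j$ is uniform on $\{(2k-M)t:1\le k<M\}$. In case (b), it is uniform on $\{\pm\tau\}$.

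Let $Z$ be uniform on the sites. Given $Z=z_j$, set $X=\xi_j$ if $b_j=1$, and draw $X\sim Q$ if $b_j=0$. This design does not involve $\omega$. Put
\[
u_j=-Mb_jf_\omega(\xi_j)+(1-b_j)U_j .
\]
In case (a), $|u_j|\le\tau$, so we can choose $g^0\in\cG$ with $g^0(z_j)=v_j+u_j$; set $\eta=0$ in this case. In case (b), $u_j=\pm\tau$, so we can choose $g^0$ with $|g^0(z_j)-v_j-u_j|\le\eta\tau$.

\emph{The design is usually allowed.} Let $\mathcal E$ be the event that, for each of the $2J$ points $x$, at most $N/(JM)$ sites have $b_j=1$ and $\xi_j=x$. Chernoff's bound gives $\PP(\mathcal E^c)\le2Je^{-N/(6JM)}\le1/8$. On $\mathcal E$, for every function $h$ of $X$,
\[
P_X\le(1+2/M)Q,\qquad\|h\|_*^2\ge(1-2/M)\Var_Q(h)\ge\kappa\|h-\E_Qh\|^2 .
\]
In Models A and C, linear functionals have $\E_Qh=0$. So on $\mathcal E$ the design is allowed in each model, and the loss is at least $t^2\delta/2$. By \eqref{fano}, it remains to show that $I(\omega;\text{data})\le J/8$, since then
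$\cM_n(\cG)\ge(t^2/2)(1/4-1/8)$.

\emph{The information bound.} Write $u(z_j)=u_j$ and $v(z_j)=v_j$. Then
\[
Y_i-v(Z_i)=a_i+e_i+\epsilon_i,\qquad a_i=f_\omega(X_i)+u(Z_i),\quad|a_i|\le2\tau,\quad|e_i|\le\eta\tau .
\]
Split $\epsilon_i=\epsilon_i'+\epsilon_i''$ into independent $\cN(0,1/2)$ variables, and reveal both $Y_i'=a_i+\epsilon_i'$ and $Y_i''=e_i+\epsilon_i''$. Let $S$ index the observations whose site is visited only once. Then $\E|S^c|\le n^2/N$. Since $\bm W$ is independent of $\omega$,
\[
I(\omega;\text{data})\le I(\omega;\bm Y_S'\,|\,\bm W)+I(\omega;\bm Y_{S^c}',\bm Y''\,|\,\bm W,\bm Y_S').
\]
By convexity of the Kullback--Leibler divergence from pure noise, the second term is at most
\[
\E|\bm a_{S^c}|^2+\E|\bm e|^2\le4\tau^2n^2/N+n\eta^2\tau^2 .
\]

For the first term, condition on $(\omega,\bm W)$. The likelihood factors over sites, so the $a_i$ with $i\in S$ are independent. A single visit yields $X_i\sim Q$ under either value of $b_j$, so the conditional probability of $b_j=1$ is still $1/M$. Thus $a_i=(1-M)f_\omega(X_i)$ with probability $1/M$, and $a_i=f_\omega(X_i)+U_j$ otherwise.

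In case (a), this law is uniform on $\{(2k-1-M)t:1\le k\le M\}$ for both values $f_\omega(X_i)=\pm t$. The first term therefore vanishes. In case (b), the law has mean zero. If $a_i'$ is an independent copy, the divergence of the law of $Y_i'$ from $\cN(0,1/2)$ is at most
\[
\log(1+\chi^2)=\log\E e^{2a_ia_i'}\le32\tau^4
\]
by Hoeffding's lemma. The first term is then at most $32n\tau^4$. In both cases the total is at most $J/8$.
\end{proof}

\emph{Necessity in (ii).} Use case (a) with $J=1$ and $\tau=\min\{c_0,w_N/2,\sqrt N/(6n)\}$. For every convex $\cG$, in each model,
\begin{equation}\label{convexlb}
\cM_n(\cG)\ge c\min\{1,w_N^2,N/n^2\}\qquad\text{whenever }N\ge6M\log16 .
\end{equation}
Suppose that $\sqrt Nw_N\to\infty$ along a subsequence, and take $n=\lceil\sqrt N/w_N\rceil$. Since $w_N$ is bounded, \eqref{convexlb} gives $n\cM_n(\cG)\ge c\sqrt Nw_N\to\infty$.

\medskip
Without convexity, shattering prescribes only inequalities. The following lemma recovers nearly exact values.

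\begin{lemma}\label{lem:fit}
Let $\cG$ be uniformly bounded and star-shaped, with $\sup_{t>0}t^p\fat_t(\cG)=\infty$ for some $p>0$. For every $\eta\in(0,1/2]$ and $A>0$, the class $(\tau,\eta)$-fits $N$ points for some $0<\tau\le\eta$ and $N\ge A\tau^{-p}$.
\end{lemma}

\begin{proof}
For disjoint $E,F\subset\R$, say that a class \emph{$(E,F)$-shatters} $S$ if each $S'\subset S$ has a witness with values in $E$ on $S'$ and in $F$ on $S\setminus S'$. We use a splitting principle of Kerr and Li \cite{KL}: if $E=E_1\cup E_2$, then a subset of size at least $c_1|S|$ is $(E_1,F)$- or $(E_2,F)$-shattered, where $c_1\in(0,1)$ is absolute.

Here is a short proof. Let $k=|S|\ge1$, and let $d\ge1$ be the largest size of such a subset. At least $2^{k-1}$ sets $S'$ have size at most $k/2$. The witness of each splits it into a part with values in $E_1$ and a part with values in $E_2$, and one part has size at most $k/4$. There are at most $2\cdot2^{0.82k}$ choices for this part and its label. Once they are fixed, the possible other parts form a family of VC dimension at most $d$. Hence $2^{k-1}\le2\cdot2^{0.82k}(ek/d)^d$, which forces $d\ge c_1k$.

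Now let $\cG$ $t$-shatter $k$ points with level vector $v$. Then $\cG-v$ $(E,-E)$-shatters them, where $E=[t,\infty)$. Put $y_i=t(1+\eta/2)^{i-1}$, and divide $E$ into bins $E_i=[y_i,y_{i+1})$. Split off the groups $\{2^j\le i<2^{j+1}\}$ for $j=0,1,\dots$ until the principle retains one, and then bisect that group repeatedly. The process stops because $\cG$ is bounded, and it reaches bin $i$ after at most $1+2\log_2i$ splits. Do the same for $-E$.

We obtain a set of size $N\ge ck(ii')^{-C}$ that is $(E_i,-E_{i'})$-shattered. With $\tau=(y_i+y_{i'})/2$ and level vector $v+(y_i-y_{i'})/2$, the class $(\tau,\eta)$-fits this set. Since $\tau/t$ grows exponentially in $\max(i,i')$, we have $N\tau^p\ge c(\eta,p)kt^p$.

Finally, shrink the witnesses toward the center of the star by the factor $\min\{1,\eta/\tau\}$. This preserves the relative precision $\eta$. As $\tau\le2\sup_g\|g\|_\infty$, the factor is bounded below independently of $k$ and $t$. The lemma follows because $kt^p$ can be arbitrarily large.
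\end{proof}

\emph{Necessity in (i).} Put $p=2+1/r=1/\gamma$, and suppose that $t^p\fat_t(\cG)$ is unbounded. For small $\eta$, take $\tau$ and $N$ from Lemma \ref{lem:fit}, and set
\[
t=\tau/M,\qquad J=\lfloor(c_0/t)^{1/r}\rfloor,\qquad n=\Big\lfloor\frac J{300\eta^2\tau^2}\Big\rfloor\asymp\eta^{-2}\tau^{-p}.
\]
For $A$ large enough in terms of $\eta$, we have $n/N\le\eta^2$ and $N\ge6JM\log(16J)$. The expression in Lemma \ref{lem:lower}(b) is then at most $37n\tau^2\eta^2\le J/8$. Consequently
\[
n^{2\gamma}\cM_n(\cG)\ge n^{2\gamma}\tau^2/(16M^2)\ge c\eta^{-4\gamma},
\]
with $c$ independent of $\eta$. Letting $\eta\to0$ shows that $n^{2\gamma}\cM_n(\cG)$ is unbounded. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

On $\{0,1\}^{\mathbb N}$, let $\chi_a(z)=(-1)^{\sum_{i\le D}a_iz_i}$ for $a\in\{0,1\}^D$. Define
\[
\cG=\operatorname{conv}\{\pm D^{-\mu}\chi_a:D\ge1,\ a\in\{0,1\}^D\}.
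\]
The first $k$ unit vectors are $k^{-\mu}$-shattered. Conversely, group the generators by $2^i\le D<2^{i+1}$ and apply the maximal inequality for finite classes. This gives
\[
\Rad_k(\cG)\le k^{-\mu}+C\sum_{2^i\le k}2^{-i\mu}\sqrt{2^i/k}\le Ck^{-\mu}.
\]
So $w_k\asymp k^{-\mu}$ and $V_n(\cG)\asymp n^{1-2\mu}$. Lemma \ref{lem:hull} gives the same upper bound for $V_n(\cG^\circ)$. Applying Theorem \ref{thm:red} and Lemma \ref{lem:oracle}, with variant (a) in Model B, yields $\cM_n(\cG)\le C(n^{-2\gamma}+n^{-2\mu})$.

By \eqref{oraclelb}, it remains to prove $\cM_n(\cG)\ge cn^{-2\mu}$. Take $J=1$, $D=n+4$ and $t=\min\{c_0,1/2\}D^{-\mu}$. Draw $a,a'\in\{0,1\}^D$ and $\omega\in\{\pm1\}$ independently and uniformly, and put
\[
\pi=(\chi_a+\chi_{a'})/2,\qquad g^0=-2\omega t\pi\in\cG .
\]
Let $Z$ have independent uniform coordinates. Set $X=x_{1,s}$, where $s=\pi(Z)$ if $\pi(Z)\ne0$, and $s$ is a uniform sign otherwise. If $a\ne a'$, then $\PP(\pi(Z)=0)=1/2$. Hence $\|h\|_*^2=\Var_Q(h)/2$ for all functions $h$ of $X$, and the design is allowed for $\kappa\le1/2$.

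With probability at least $1-2^{n-D}=15/16$, the vectors formed by the first $D$ coordinates of $Z_1,\dots,Z_n$ are linearly independent over $\mathbb F_2$. Given such covariates, the $2n$ signs $\chi_a(Z_i),\chi_{a'}(Z_i)$ are independent and uniform. The variables $s_i$ and $1\{\pi(Z_i)=0\}$ are then all independent and uniform on their two values. The mean of $Y_i$ is $\omega ts_i$ if $\pi(Z_i)=0$, and $-\omega ts_i$ otherwise. So the conditional law of the data does not depend on $\omega$.

It follows that $\PP(\hat\omega\ne\omega,\ a\ne a')\ge15/32-2^{-D}\ge1/4$. On this event the loss is at least $t^2/2$, and therefore $\cM_n(\cG)\ge t^2/8\ge cn^{-2\mu}$. \qed

\end{document}
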